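\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\supp}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tc}{t^{\textnormal{c}}}
\newcommand{\Csp}{C_{\textnormal{Sp}}}
\newcommand{\Ceo}{C_{\textnormal{0-u}}}
\newcommand{\Cmax}{\overline{C}}

\begin{document}

\title{The Zero-Undetected-Error Capacity Lies Below a Mixture of the Sperner and Shannon Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bunte, Lapidoth, and Samorodnitsky bounded the zero-undetected-error capacity of an $\varepsilon$-noise channel in terms of its Sperner capacity $\Csp$. We improve their bound to $(1-\varepsilon)\Csp+\varepsilon\log|\X|$ and show that this is sharp for every $\varepsilon$ and every input alphabet $\X$. We also prove a lower bound that is sharp to first order, and a strong converse. A refined form of the upper bound is met by a family of four-letter channels, one of which disproves the factorization conjecture of Csisz\'ar and Narayan.
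\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{ zero}-undetected-error (z.u.e.) decoder is not allowed to guess. It names a message when the channel output rules out all the others, and it erases otherwise. The z.u.e.\ capacity $\Ceo$ is the supremum of the rates at which the average erasure probability can be made to vanish \cite{CN,ACZ}. No single-letter formula for it is known.

We consider discrete memoryless channels (DMCs) $W$ with finite input and output alphabets $\X$ and $\Y$. For $0<\varepsilon<1$, we call $W$ an $\varepsilon$-noise channel if $\X\subseteq\Y$ and $W(x|x)\geq 1-\varepsilon$ for every input $x$. Equivalently,
\begin{equation}
\label{eq:mix}
W=(1-\varepsilon)\Id+\varepsilon N,
\end{equation}
where $\Id$ is the noiseless channel and $N$ is some DMC.

We write $C(W)$ for the Shannon capacity of $W$, and $\supp(W)$ for the set of pairs $(x,y)$ with $W(y|x)>0$. The $j$-th letter of a word $\bfx$ is $x^{(j)}$, and the restriction of $\bfx$ to a set $t$ of positions is $\bfx(t)$. Logarithms are to base $e$, and $h$ is the binary entropy function.

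The graph $G$ of an $\varepsilon$-noise channel is the directed graph on $\X$ with an edge from $x$ to $x'\neq x$ when $W(x'|x)>0$. A Sperner code is a subset of $\X^n$ in which the channel cannot turn any word into another. The supremum of the rates of such codes is the Sperner capacity $\Csp$, which is determined by $G$. A set of vertices is acyclic if it contains no directed cycle, and $\rho(G)$ is the largest size of an acyclic set. We regard an undirected edge as a cycle of length two.

Ahlswede, Cai, and Zhang \cite{ACZ} conjectured that $\Ceo\to\Csp$ as $\varepsilon\to0$ with the support held fixed, and they proved the lower bound. Bunte, Lapidoth, and Samorodnitsky \cite{BLS} settled the conjecture by showing that
\begin{equation}
\label{eq:bls}
\Ceo\leq\log\bigl(e^{\Csp}+\varepsilon|\X|(|\Y|-1)\bigr).
\end{equation}
Our main result strengthens this inequality.

\begin{theorem}
\label{thm:main}
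For every channel of the form \eqref{eq:mix},
\begin{equation}
\label{eq:hybrid}
\Ceo\leq(1-\varepsilon)\Csp+\varepsilon C(N).
\end{equation}
In particular, every $\varepsilon$-noise channel satisfies
\begin{equation}
\label{eq:main}
\Ceo\leq(1-\varepsilon)\Csp+\varepsilon\log|\X|.
\end{equation}
\end{theorem}

By concavity, the RHS of \eqref{eq:main} is at most $\log((1-\varepsilon)e^{\Csp}+\varepsilon|\X|)$, so it is strictly smaller than the RHS of \eqref{eq:bls} whenever $|\Y|\geq2$. The slope at $\varepsilon=0$ drops from $|\X|(|\Y|-1)e^{-\Csp}$ to $\log|\X|-\Csp$.

The next result shows that \eqref{eq:main} is sharp. Let $\Cmax(G,\varepsilon)$ be the supremum of $\Ceo$ over all $\varepsilon$-noise channels with graph $G$. Let $\mathcal{A}(G)$ be the convex hull of the indicator functions of the acyclic sets of $G$.

\begin{theorem}
\label{thm:sharp}
For all integers $1\leq r\leq q$ there is a graph $G$ with $q$ vertices and $\Csp=\log r$ such that, for every $\varepsilon$,
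\begin{equation}
\label{eq:sharp}
\Cmax(G,\varepsilon)=(1-\varepsilon)\log r+\varepsilon\log q.
\end{equation}
Moreover, for every undirected perfect graph $G$ and every $\varepsilon$,
\begin{equation}
\label{eq:perfect}
\Cmax(G,\varepsilon)=\log\max_{a\in\mathcal{A}(G)}\sum_{x\in\X}a(x)^{1-\varepsilon}.
\end{equation}
\end{theorem}

From below, $\Ceo$ can approach $\Csp$ more slowly than linearly.

\begin{theorem}
\label{thm:lower}
For every $\varepsilon$-noise channel with $\rho(G)=r$,
\begin{equation}
\label{eq:lower}
\Ceo\geq\log r-\frac{\varepsilon}{r}\sum_{i=1}^{r-1}\log\frac{e(i+\varepsilon)}{\varepsilon}.
\end{equation}
For each $r$ there are $\varepsilon$-noise channels with $\rho(G)=e^{\Csp}=r$ for which the two sides differ by $O(\varepsilon^2\log^2\varepsilon)$ as $\varepsilon\to0$.
\end{theorem}

The refined bound \eqref{eq:hybrid} determines $\Ceo$ for the following channel on $\X=\Y=\{1,2,3,4\}$, whose rows correspond to the inputs:
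\begin{equation}
\label{eq:four}
W=\begin{pmatrix}
1-\varepsilon&\varepsilon&0&0\\
0&1-\varepsilon&\varepsilon&0\\
0&\varepsilon&1-\varepsilon&0\\
0&0&\varepsilon&1-\varepsilon
\end{pmatrix}.
\end{equation}

\begin{theorem}
\label{thm:four}
For $0<\varepsilon\leq1/4$, the channel \eqref{eq:four} has $\Ceo=(1-\varepsilon)\log3$. For $\varepsilon=1/4$ this is its Shannon capacity, and its unique capacity-achieving input distribution has full support.
\end{theorem}

As explained in Section~\ref{sec:background}, the case $\varepsilon=1/4$ disproves a conjecture of Csisz\'ar and Narayan. Our last result shows that all of the above remains true if any fixed erasure probability smaller than one is tolerated.

\begin{theorem}
\label{thm:strong}
For every DMC and every $R>\Ceo$ there is a $c>0$ such that, for all large $n$, every blocklength-$n$ code of rate at least $R$ has average erasure probability at least $1-n^{-c}$.
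\end{theorem}

Here is why one may expect Theorem~\ref{thm:main} to hold. The channel is noiseless in a fraction $1-\varepsilon$ of the positions. The decoder cannot rule out crossovers there, so these positions should be worth at most $\Csp$ each. The other positions should be worth at most $C(N)$ each. Some care is needed in adding the two contributions, because capacities of zero-error type are not additive \cite{Haemers}.

The proof therefore separates the law that generates the output from the support that the decoder assumes (Section~\ref{sec:formula}). Conditioning on the noisy positions costs at most $C(N)$ per position and leaves a list of codewords that those positions cannot distinguish. This list must then be a good code for the remaining positions (Section~\ref{sec:main}). Theorems~\ref{thm:sharp}--\ref{thm:four} are proved in Sections~\ref{sec:sharp}--\ref{sec:four} using layered random codes and the facts about graphs in Section~\ref{sec:graphs}. Theorem~\ref{thm:strong} is proved in the Appendix.

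\section{Background}
\label{sec:background}
Random-coding lower bounds on $\Ceo$ go back to Forney \cite{Forney}. Their multi-letter versions are asymptotically tight \cite{CN,ACZ,BLS}, but no finite stage of these formulas gives an upper bound. To our knowledge, \eqref{eq:bls} was the best general upper bound in terms of $\Csp$.

More was known for the cyclic triangle channel, on which $x\in\mathbb{Z}_3$ is received as $x+1$ with probability $\varepsilon$ and is otherwise unchanged. Here $\Csp=\log2$ \cite{CFGLS,Blokhuis}, and it is shown in \cite{BLStri} that $\Ceo\leq\log2$. Corollary~\ref{cor:dilute} below improves this to
\begin{equation}
\label{eq:triangle}
\Ceo\leq(1-\varepsilon)\log2,\quad 0<\varepsilon\leq1/3.
\end{equation}
This line is tangent at $\varepsilon=1/3$ to the Shannon capacity $\log3-h(\varepsilon)$, and it lies strictly below it for smaller $\varepsilon$.

Both $\Ceo$ and $\Csp$ are instances of the mismatch capacity \cite{CN}, which is surveyed in \cite{survey}. Single-letter upper bounds on the mismatch capacity were found by Asadi Kangarshahi and Guill\'en i F\`abregas \cite{KG} and were improved by Somekh-Baruch \cite{SBmulti,SBgenie}. These bounds need not tend to $\Csp$. For z.u.e.\ decoding, the bound of \cite{SBgenie} is a max-min of $I(X;Z)$, where $Z$ is an auxiliary output such that every input consistent with $Z$ can produce $Y$. On the cyclic triangle channel each value of $Z$ must then determine $X$ or $Y$. Hence $I(X;Z)\geq I(X;Y)$, and the bound gives nothing below the Shannon capacity.

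We do, however, borrow from \cite{SBgenie} the device of passing to the codewords that have a given joint type with an auxiliary output. There the resulting list has to be small, whereas here it may have positive rate. When $\Csp$ is certified by a fractional clique cover, as it is for perfect graphs and for \eqref{eq:four}, the cliques could also be absorbed into $Z$. Theorem~\ref{thm:main} needs no such certificate. Grouping codewords by their letters in the noisy positions already appears in \cite{BLS}.

Extending a result of Pinsker and Sheverdyaev \cite{PS}, Csisz\'ar and Narayan \cite{CN} showed that $\Ceo=C(W)$ if
\begin{equation}
\label{eq:factor}
W(y|x)=A(x)B(y)\quad\text{for all $(x,y)\in\supp(W)$}
\end{equation}
for some positive functions $A$ and $B$. They conjectured that $\Ceo=C(W)$ only if \eqref{eq:factor} holds on some capacity-achieving set of inputs (see also \cite[Section~II]{BLS}). For the channel \eqref{eq:four} with $\varepsilon=1/4$, Theorem~\ref{thm:four} shows that the only such set is $\X$. But \eqref{eq:factor} would force $W(2|2)W(3|3)=W(3|2)W(2|3)$, i.e., $9/16=1/16$. The conjecture is therefore false. (It is distinct from their conjecture on multi-letter formulas for the mismatch capacity.)

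Our random codes are variants of the multi-user and superposition constructions for mismatched decoding in \cite{Lapidoth,SBsup,SMG}. A criterion for a strong converse under mismatched decoding is given in \cite{SBgeneral}, but we know of no earlier proof that $\Ceo$ has one for every DMC.

\section{A Multi-Letter Formula for a Fixed Decoder}
\label{sec:formula}
Fix a set $S\subseteq\X\times\Y$. We call $\bfx$ compatible with $\bfy$, and write $\bfx\to\bfy$, if $(x^{(j)},y^{(j)})\in S$ for all $j$. A DMC $V$ is admissible if $\supp(V)\subseteq S$. Over such a channel the transmitted word is always compatible with the output.

A code is a list $\bfx_1,\ldots,\bfx_M$ of words in $\X^n$, with repetitions allowed. Decoding succeeds if the transmitted message is the only one whose codeword is compatible with the output. The success probability of a code is its average over the messages. For admissible $V$, let $C_S(V)$ be the supremum of the rates at which the success probability over $V$ can be made to tend to one. Thus $\Ceo=C_S(W)$ when $S=\supp(W)$.

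The following formula is a variant of the one in \cite[Section~III]{BLS} and rests on Forney's argument \cite{Forney}.

\begin{proposition}
\label{prop:formula}
For every admissible $V$,
\begin{equation}
\label{eq:formula}
C_S(V)=\sup\frac{p\log M}{n},
\end{equation}
where the supremum is over all codes, and $n$, $M$, and $p$ are the blocklength, the size, and the success probability over $V$.
\end{proposition}

\begin{proof}
The definition of $C_S(V)$ shows that it is at most the supremum. For the reverse inequality, fix a code with $M\geq2$ and $p>0$, and let $0<p'<p''<p$. Draw $\lceil M^{p'L}\rceil$ words independently, each by concatenating the codewords of $L$ independent uniform messages. Padding with fewer than $n$ fixed letters accommodates all blocklengths.

When one of these words is sent, the number $B$ of blocks in which the original code succeeds is binomial with parameters $L$ and $p$. Any other word is compatible with the output with conditional probability at most $M^{-B}$. The failure probability is thus at most $\Pr(B<p''L)+M^{(p'-p'')L}$, which vanishes as $L\to\infty$. Hence $C_S(V)\geq n^{-1}p'\log M$, and we let $p'\to p$.
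\end{proof}

It will be convenient to use codes of random size.

\begin{proposition}
\label{prop:random}
Suppose that for infinitely many $n$ we are given a random, possibly empty, code. Let $M$ be its size, and let $F$ be the sum of the failure probabilities of its messages over $V$. If $\E M\geq e^{nR+o(n)}$ and $\E F=o(\E M)$, then $C_S(V)\geq R$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$. For large $n$ we have $\E[M-F/\delta]\geq\E M/2$, so some realization has $M\geq\E M/2$ and $F\leq\delta M$. Apply \eqref{eq:formula} to it, and let first $n\to\infty$ and then $\delta\to0$.
\end{proof}

To verify $\E F=o(\E M)$ we shall condition on a given potential message being in the code, and show that its failure probability then tends to zero uniformly over the potential messages.

\section{Graph-Theoretic Preliminaries}
\label{sec:graphs}
Let $G$ be a directed graph on $\X$. Its strong power $G^n$ has an edge from $\bfx$ to $\bfx'\neq\bfx$ if, in every position, the letter of $\bfx$ equals that of $\bfx'$ or has an edge to it. The Sperner codes are the independent sets of the graphs $G^n$. For a weight function $w\colon\X\to(0,\infty)$, define
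\begin{equation}
\Theta(G,w)=\sup_{n\geq1}\,\max_{D}\Bigl(\sum_{\bfx\in D}\prod_{j=1}^n w(x^{(j)})\Bigr)^{1/n},
\end{equation}
where $D$ ranges over the independent sets of $G^n$. In particular, $\Csp=\log\Theta(G,1)$.

For each acyclic set $A$, fix a numbering $\pi_A\colon A\to\{1,\ldots,|A|\}$ that increases along edges. Given acyclic sets $A_1,\ldots,A_n$ and $\ell\in\{1,\ldots,n|\X|\}$, we call
\begin{equation}
\label{eq:cell}
\Bigl\{\bfx\in A_1\times\dots\times A_n:\sum_{j}\pi_{A_j}(x^{(j)})=\ell\Bigr\}
\end{equation}
a cell. The sum increases along every edge inside $A_1\times\dots\times A_n$, so every cell is independent. Taking all the $A_j$ equal shows that $\Csp\geq\log\rho(G)$, as in \cite[Appendix~A]{BLS}.

The next two facts are known, and we include their short proofs.

\begin{proposition}
\label{prop:perfect}
If $G$ is undirected and perfect, then $\Theta(G,w)$ is at most the largest total weight $\alpha$ of an independent set of $G$.
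\end{proposition}

\begin{proof}
In a perfect graph, the convex hull of the indicators of independent sets consists of all nonnegative functions whose sum over each clique is at most one \cite{Chvatal}. By linear programming duality there are numbers $\mu_K\geq0$, indexed by the cliques, with $\sum_K\mu_K=\alpha$ and $\sum_{K\ni x}\mu_K\geq w(x)$ for all $x$. An independent set of $G^n$ meets each product $K_1\times\dots\times K_n$ at most once. Its weight is therefore at most $\sum\mu_{K_1}\cdots\mu_{K_n}=\alpha^n$.
\end{proof}

For $1\leq r\leq q$, let $G_{q,r}$ be the graph on $\mathbb{Z}_q$ with edges from $x$ to $x+1,\ldots,x+q-r$.

\begin{proposition}
\label{prop:cyclic}
Any $r$ cyclically consecutive vertices of $G_{q,r}$ form an acyclic set, and $G_{q,r}$ has Sperner capacity $\log r$.
\end{proposition}

\begin{proof}
An edge from $j$ to $i$ with $0\leq i<j<r$ would require $q-(j-i)\leq q-r$, which is impossible. By symmetry this proves the first claim, and hence $\Csp\geq\log r$.

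The upper bound uses the polynomial argument of \cite{Blokhuis,Alon}. View the vertices as distinct real numbers. Let $f_x$ be a polynomial of degree $r-1$ whose roots are the $r-1$ vertices, other than $x$, to which $x$ has no edge. If $\bfx$ belongs to a Sperner code, then $\prod_j f_{x^{(j)}}(\xi_j)$ is nonzero at $\bfx$ and zero at all other codewords. These polynomials are thus linearly independent, and they lie in a space of dimension $r^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}
We prove a more general inequality, in which the noiseless channel is replaced by an arbitrary one.

\begin{theorem}
\label{thm:mixture}
If $V$ and $N$ are admissible and $0\leq\varepsilon\leq1$, then
\begin{equation}
\label{eq:mixture}
C_S\bigl((1-\varepsilon)V+\varepsilon N\bigr)\leq(1-\varepsilon)C_S(V)+\varepsilon C(N).
\end{equation}
\end{theorem}

\begin{proof}
Consider a code of blocklength $n$, size $M$, and success probability $p$ over $(1-\varepsilon)V+\varepsilon N$. Let $J$ be a uniform message. Let $T$ be a random set, independent of $J$, that contains each position independently with probability $\varepsilon$. We generate the output $\bfY$ by using $N$ on $T$ and $V$ elsewhere.

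For each pair $(x,y)$, let $\tau(x,y)$ be the number of positions in $T$ with input $x$ and output $y$. Put $Z=(T,\bfY(T),\tau)$. The array $\tau$ takes at most $(n+1)^{|\X||\Y|}$ values, so
\begin{align}
I(J;Z)&\leq I\bigl(J;\bfY(T)\big|T\bigr)+H(\tau)\label{eq:info1}\\
&\leq n\varepsilon C(N)+|\X||\Y|\log(n+1),\label{eq:info}
\end{align}
where \eqref{eq:info1} holds because $T$ is independent of $J$, and \eqref{eq:info} because $N$ is memoryless and $\E|T|=n\varepsilon$.

Fix a value $z=(t,\bfy(t),\sigma)$ of $Z$ that has positive probability. Let $L_z$ be the set of messages $m$ for which $\bfx_m(t)$ and $\bfy(t)$ produce the counts $\sigma$. For $m\in L_z$,
\begin{equation}
\label{eq:posterior}
\Pr(Z=z|J=m)=\Pr(T=t)\prod_{x,y}N(y|x)^{\sigma(x,y)},
\end{equation}
and for all other $m$ this probability is zero. The RHS of \eqref{eq:posterior} is positive and does not depend on $m$. It follows that $\bfx_m(t)\to\bfy(t)$ for every $m\in L_z$, and that $J$ is uniform on $L_z$ given $Z=z$. Moreover, given $Z=z$ and $J=m$, the word $\bfY(\tc)$ is the output of $V$ on input $\bfx_m(\tc)$.

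Let $p_z$ be the success probability over $V$ of the shortened code $(\bfx_m(\tc))_{m\in L_z}$. Every member of $L_z$ is compatible with the output on $t$, so the shortened code succeeds whenever the original code does. Hence $\E p_Z\geq p$. By Proposition~\ref{prop:formula},
\begin{equation}
p_z\log|L_z|\leq(n-|t|)\,C_S(V).
\end{equation}
This also holds when $|t|=n$, because then $p_z=0$ unless $|L_z|=1$. Consequently,
\begin{align}
H(J|Z)&=\E\bigl[p_Z\log|L_Z|\bigr]+\E\bigl[(1-p_Z)\log|L_Z|\bigr]\notag\\
&\leq n(1-\varepsilon)C_S(V)+(1-p)\log M.\label{eq:equiv}
\end{align}
Since $\log M=I(J;Z)+H(J|Z)$, adding \eqref{eq:info} and \eqref{eq:equiv} gives
\begin{multline}
\frac{p\log M}{n}\leq(1-\varepsilon)C_S(V)+\varepsilon C(N)\\+\frac{|\X||\Y|\log(n+1)}{n}.
\end{multline}
Applying this to a sequence of codes with $n\to\infty$ and $p\to1$ proves \eqref{eq:mixture}.
\end{proof}

Now let $W$ be as in \eqref{eq:mix}, and take $S=\supp(W)$. Both $\Id$ and $N$ are admissible. Over $\Id$ a Sperner code always succeeds, and in any code the messages that succeed form a Sperner code. Thus $C_S(\Id)=\Csp$, as observed in \cite{CN}. Choosing $V=\Id$ in \eqref{eq:mixture} gives \eqref{eq:hybrid}, and \eqref{eq:main} follows because $C(N)\leq\log|\X|$.\qed

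The decomposition \eqref{eq:mix} is not the only one available, and it can pay to move some noiseless positions into the second component.

\begin{corollary}
\label{cor:dilute}
If $W(x|x)=1-\varepsilon$ for all $x$ and $0<\varepsilon\leq1-e^{\Csp}/|\Y|$, then
\begin{equation}
\Ceo\leq(1-\varepsilon)\Csp+\varepsilon\log\bigl(|\Y|-e^{\Csp}\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Put $\theta=1-e^{\Csp}/|\Y|$ and $N'=(1-\theta)\Id+\theta N$, with $N$ as in \eqref{eq:mix}. Since $N(x|x)=0$, each row of $N'$ has entropy at least $h(\theta)$. Therefore
\begin{align}
C(N')&\leq\log|\Y|-h(\theta)\notag\\
&=(1-\theta)\Csp+\theta\log\bigl(|\Y|-e^{\Csp}\bigr).
\end{align}
Now apply Theorem~\ref{thm:mixture} to $W=(1-\varepsilon/\theta)\Id+(\varepsilon/\theta)N'$.
\end{proof}

With $|\Y|=3$ and $\Csp=\log2$ this is \eqref{eq:triangle}.

\section{Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}
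We first bound $\Cmax(G,\varepsilon)$ from both sides for an arbitrary graph. The upper bound is a weighted form of \eqref{eq:main}. The lower bound uses random products of vertex sets, as in K\"orner's work on graph entropy \cite{Korner}.

\begin{proposition}
\label{prop:upper}
For every graph $G$ and every positive $w$,
\begin{equation}
\label{eq:weighted}
\Cmax(G,\varepsilon)\leq(1-\varepsilon)\log\Theta(G,w)+\varepsilon\log\sum_x w(x)^{1-1/\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Denote the RHS by $B$. Put $u=w/\Theta(G,w)$, and let $v$ be the probability distribution proportional to $w^{1-1/\varepsilon}$. Then
\begin{equation}
\label{eq:mean}
\varepsilon\log v(x)+(1-\varepsilon)\log u(x)=-B\quad\text{for all $x$.}
\end{equation}
Consider a code of size $M$ for an $\varepsilon$-noise channel with graph $G$. Generate the output by means of $T$ as in Section~\ref{sec:main}, with $V=\Id$. For a set $t$ of positions, define
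\begin{equation}
g_t(\bfx)=\prod_{j\in t}v(x^{(j)})\prod_{j\notin t}u(x^{(j)}),
\end{equation}
and let $\mathcal{M}_t$ be the set of messages that succeed with positive probability given $T=t$.

If some $m'\neq m$ has $\bfx_{m'}(t)=\bfx_m(t)$ and $\bfx_{m'}(\tc)\to\bfx_m(\tc)$, then $m\notin\mathcal{M}_t$. Hence the members of $\mathcal{M}_t$ with a given restriction to $t$ have distinct restrictions to $\tc$, and these form an independent set. The $u$-weight of that set is at most one. Summing over the restrictions to $t$ gives
\begin{equation}
\sum_{m\in\mathcal{M}_t}g_t(\bfx_m)\leq1.
\end{equation}
Thus, for any fixed $\gamma>0$, at most $e^{n(B+\gamma)}$ members of $\mathcal{M}_t$ satisfy $g_t(\bfx_m)\geq e^{-n(B+\gamma)}$.

For each $m$, on the other hand, $\log g_T(\bfx_m)$ is a sum of $n$ independent, uniformly bounded terms, each of mean $-B$ by \eqref{eq:mean}. By Chebyshev's inequality it falls below $-n(B+\gamma)$ with probability $O(1/n)$. The success probability is therefore at most $e^{n(B+\gamma)}/M+O(1/n)$, so no rate above $B$ is achievable.
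\end{proof}

\begin{proposition}
\label{prop:lower}
For every graph $G$ and every positive $a\in\mathcal{A}(G)$,
\begin{equation}
\Cmax(G,\varepsilon)\geq\log\sum_x a(x)^{1-\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Introduce a new output letter $\hat x$ for each input $x$. For $0\leq\eta<\varepsilon/|\X|$, let $W_\eta$ map $x$ to itself with probability $1-\varepsilon$, to each of its out-neighbors with probability $\eta$, and to $\hat x$ otherwise. For $\eta>0$ these are $\varepsilon$-noise channels with graph $G$ and a common support $S$. The success probability of a fixed code is continuous in $\eta$, so \eqref{eq:formula} implies $\Cmax(G,\varepsilon)\geq C_S(W_0)$.

Put $s=\sum_x a(x)^{1-\varepsilon}$, $P(x)=a(x)^{1-\varepsilon}/s$, and $\kappa=-\sum_xP(x)\log a(x)$. Then
\begin{equation}
\label{eq:HP}
H(P)=(1-\varepsilon)\kappa+\log s.
\end{equation}
Choose types $P_n\to P$. Since $a\in\mathcal{A}(G)$, there is a random acyclic set that contains each $x$ with probability $a(x)$. Form a random cell \eqref{eq:cell} from $n$ independent copies of this set and an independent uniform $\ell$. It contains a given word $\bfx$ with probability $(n|\X|)^{-1}\prod_j a(x^{(j)})$.

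Fix $\gamma>0$, and draw $L=\lceil e^{n(\varepsilon\kappa-\gamma)}\rceil$ such cells independently. The messages are the pairs $(k,\bfx)$ in which $\bfx$ has type $P_n$ and lies in the $k$-th cell. The codeword of $(k,\bfx)$ is $\bfx$. By \eqref{eq:HP},
\begin{equation}
\E M=Le^{n(H(P)-\kappa)+o(n)}\geq e^{n(\log s-\gamma)+o(n)}.
\end{equation}

Condition on $(k,\bfx)$ being a message, and send it over $W_0$. Let $T$ be the set of positions in which a new letter is received. A word compatible with the output agrees with $\bfx$ on $T$, and it either equals $\bfx$ or has an edge to $\bfx$ in $G^n$. Since cells are independent sets, no other message of the $k$-th cell is compatible. Given $T$, each other cell contains a compatible word with probability at most $\prod_{j\in T}a(x^{(j)})$.

By Chebyshev's inequality, this product is at most $e^{-n(\varepsilon\kappa-\gamma/2)}$ with probability $1-o(1)$. The failure probability is thus at most
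\begin{equation}
o(1)+(L-1)e^{-n(\varepsilon\kappa-\gamma/2)}\leq o(1)+e^{-n\gamma/2}.
\end{equation}
Proposition~\ref{prop:random} gives $C_S(W_0)\geq\log s-\gamma$, and we let $\gamma\to0$.
\end{proof}

To prove \eqref{eq:sharp}, take $G=G_{q,r}$. Averaging the cyclic shifts of the acyclic set in Proposition~\ref{prop:cyclic} shows that the constant function $r/q$ lies in $\mathcal{A}(G)$. Proposition~\ref{prop:lower} then gives $\Cmax(G,\varepsilon)\geq\log(r^{1-\varepsilon}q^{\varepsilon})$, which matches \eqref{eq:main}.

To prove \eqref{eq:perfect}, let $a$ attain the maximum there, and let $s$ be the maximal sum. The function $a$ is positive, because $\mathcal{A}(G)$ contains a positive function and $\xi\mapsto\xi^{1-\varepsilon}$ has infinite slope at zero. Hence $\Cmax(G,\varepsilon)\geq\log s$.

Put $w=a^{-\varepsilon}$. Differentiating along the segment from $a$ to any $b\in\mathcal{A}(G)$ gives
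\begin{equation}
\sum_x w(x)b(x)\leq\sum_x w(x)a(x)=s.
\end{equation}
Every independent set thus has weight at most $s$, and $\Theta(G,w)\leq s$ by Proposition~\ref{prop:perfect}. Since also $\sum_x w(x)^{1-1/\varepsilon}=s$, the RHS of \eqref{eq:weighted} is at most $\log s$.\qed

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}
Label the members of a largest acyclic set $1,\ldots,r$ so that $W(i|i')=0$ whenever $i<i'$. Let $n=r\nu$, and consider the words in which each of these letters occurs $\nu$ times. Write $I_i(\bfx)$ for the set of positions of the letter $i$ in $\bfx$. Fix $\varepsilon'>\varepsilon$, and put
\begin{equation}
b_i=\Bigl(\frac{e(r-i+\varepsilon')}{\varepsilon'}\Bigr)^{\varepsilon'\nu},\quad 1\leq i<r.
\end{equation}
Let $\mathcal{F}_i$ be a random family that contains each set of $\nu$ positions with probability $1/(nb_i)$, all choices being independent. The code consists of the words with $I_i(\bfx)\in\mathcal{F}_i$ for all $i<r$. Its expected size is
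\begin{equation}
\label{eq:size}
\E M=\frac{r^ne^{o(n)}}{b_1\cdots b_{r-1}}.
\end{equation}

Condition on $\bfx$ being a codeword, and send it. Let $d_i$ be the number of positions of $I_i(\bfx)$ in which the output is not $i$. With probability $1-o(1)$ we have $d_i\leq\varepsilon'\nu$ for all $i$, and we assume that this occurs.

Suppose that a codeword $\bfx'\neq\bfx$ is compatible with the output. Let $i$ be the smallest letter with $I_i(\bfx')\neq I_i(\bfx)$, so that $i<r$. In an uncorrupted position of $I_i(\bfx)$, the letter of $\bfx'$ is at most $i$ by compatibility, and at least $i$ by the choice of $i$. Hence $I_i(\bfx')$ contains these $\nu-d_i$ positions. It also avoids $I_1(\bfx),\ldots,I_{i-1}(\bfx)$. It is therefore one of at most
\begin{equation}
\binom{(r-i)\nu+d_i}{d_i}\leq b_i
\end{equation}
sets, which are determined by $\bfx$ and the output. Here we used that $\binom{k+d}{d}\leq(e(k+d)/d)^d$ and that this bound increases with $d$.

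Apart from $I_i(\bfx)$, each of these sets belongs to $\mathcal{F}_i$ with conditional probability $1/(nb_i)$. The failure probability is thus at most $o(1)+r/n$. Proposition~\ref{prop:random} and \eqref{eq:size} give \eqref{eq:lower} upon letting $\varepsilon'\to\varepsilon$.

For the second claim, take $\X=\Y=\{1,\ldots,r\}$ and $W(r|r)=1$. For $i<r$, let $W(i|i)=1-\varepsilon$, and spread the remaining probability evenly over the letters larger than $i$. The graph is acyclic, so $\rho(G)=e^{\Csp}=r$. The entropies of the rows are $H_r=0$ and
\begin{equation}
H_i=\varepsilon\log\frac{e(r-i)}{\varepsilon}+O(\varepsilon^2),\quad i<r.
\end{equation}
The matrix $W$ is within $O(\varepsilon)$ of the identity, so the equations $\sum_jW(j|i)\lambda_j=H_i$ have a solution with $\lambda_i=H_i+O(\varepsilon^2\log(1/\varepsilon))$. Let $Q(j)$ be the output distribution proportional to $e^{-\lambda_j}$. Then
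\begin{align}
\Ceo\leq C(W)&\leq\max_i D\bigl(W(\cdot|i)\big\|Q\bigr)=\log\sum_je^{-\lambda_j}\notag\\
&=\log r-\frac1r\sum_iH_i+O(\varepsilon^2\log^2\varepsilon),
\end{align}
which agrees with the RHS of \eqref{eq:lower} to the stated order.\qed

\section{Proof of Theorem~\ref{thm:four}}
\label{sec:four}
The set $\{1,2,4\}$ is acyclic, so $\Csp\geq\log3$. Distinct words of a Sperner code remain distinct when the letters $2$ and $3$ are identified, so $\Csp=\log3$. Corollary~\ref{cor:dilute} now gives $\Ceo\leq(1-\varepsilon)\log3$ for $\varepsilon\leq1/4$.

For achievability, let $n$ be a multiple of six, and consider the words of type $P=(\frac13,\frac16,\frac16,\frac13)$. The pattern of a word is its reduction modulo two. Fix $\gamma>0$, and put
\begin{equation}
R_1=\frac{1+2\varepsilon}{3}\log2,\qquad R_2=\varepsilon h(1/3).
\end{equation}
Mark each pattern in $\{0,1\}^n$ with probability $e^{-n(R_1+\gamma)}$, and each word of type $P$ with probability $e^{-n(R_2+\gamma)}$, all independently. The code consists of the marked words whose patterns are marked. Since $H(P)=\log3+\frac13\log2$ and $h(1/3)=\log3-\frac23\log2$,
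\begin{align}
\frac1n\log\E M&\to H(P)-R_1-R_2-2\gamma\notag\\
&=(1-\varepsilon)\log3-2\gamma.
\end{align}

Condition on $\bfx$ being a codeword, and send it. Let $d$ be the number of corrupted positions, and let $d'$ be the number of these in which the input is $1$ or $4$. Then $d/n\to\varepsilon$ and $d'/n\to2\varepsilon/3$ in probability. There are two kinds of competing codewords.

First consider those whose pattern differs from that of $\bfx$. The outputs $1$ and $4$ determine the input, and they occur in $2n/3-d'$ positions. The compatible words therefore have at most $2^{n/3+d'}$ patterns. With probability $1-o(1)$ this number is at most $e^{n(R_1+\gamma/2)}$. In that case, the probability that one of these patterns, other than that of $\bfx$, is marked is at most $e^{-n\gamma/2}$.

Next consider a compatible word $\bfx'$ of type $P$ with the same pattern as $\bfx$. Every crossover in \eqref{eq:four} changes the parity, so $\bfx'$ agrees with $\bfx$ in all uncorrupted positions. As the types are equal, $\bfx'$ has a letter from $\{1,4\}$ in exactly $d'$ of the $d$ corrupted positions. A letter is determined by its parity and by whether it lies in $\{1,4\}$, so there are at most $\binom{d}{d'}$ such words. With probability $1-o(1)$ this number is at most $e^{n(R_2+\gamma/2)}$. In that case, the probability that one of them, other than $\bfx$, is marked is at most $e^{-n\gamma/2}$.

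The failure probability thus vanishes. Proposition~\ref{prop:random} gives $\Ceo\geq(1-\varepsilon)\log3$ upon letting $\gamma\to0$.

Finally, let $\varepsilon=1/4$. Every input distribution gives $I(X;Y)=H(Y)-h(1/4)$, and $P$ makes $Y$ uniform. Hence
\begin{equation}
C(W)=\log4-h(1/4)=\tfrac34\log3=\Ceo.
\end{equation}
The matrix \eqref{eq:four} is invertible, so no other input distribution makes $Y$ uniform.\qed

\section{Concluding Remarks}
\begin{enumerate}
\item The limit theorem of \cite{BLS} is a special case of a continuity property: for every $S$, the function $C_S$ is continuous on the set of admissible channels. It is lower semicontinuous because \eqref{eq:formula} expresses it as a supremum of polynomials. For the other direction, let $W\neq V$ be admissible, and put
\begin{equation}
\varepsilon=1-\min_{(x,y)\in\supp(V)}\frac{W(y|x)}{V(y|x)}.
\end{equation}
Then $W=(1-\varepsilon)V+\varepsilon N$ for an admissible $N$, so Theorem~\ref{thm:mixture} gives $C_S(W)\leq C_S(V)+\varepsilon\log|\X|$. Here $\varepsilon\to0$ as $W\to V$. Thus, whenever channels of support $S$ converge to a channel $V$, noiseless or not, their z.u.e.\ capacities converge to $C_S(V)$.

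\item If $k\varepsilon<1$, then $W^k$ is a $k\varepsilon$-noise channel with graph $G^k$. Applying \eqref{eq:lower} to it gives
\begin{equation}
\label{eq:kletter}
\Ceo\geq(1-k\varepsilon)\frac{\log\rho(G^k)}{k}-\varepsilon\log\frac{e}{k\varepsilon}.
\end{equation}
By \cite[Section~IV]{BLS}, the supremum over $k$ of $k^{-1}\log\rho(G^k)$ is $\Csp$. If it is attained, then \eqref{eq:main} and \eqref{eq:kletter} yield
\begin{equation}
-\varepsilon\log\frac1\varepsilon-O(\varepsilon)\leq\Ceo-\Csp\leq O(\varepsilon),
\end{equation}
with constants that depend only on $G$. Theorems~\ref{thm:sharp} and~\ref{thm:lower} show that both orders of magnitude occur. The upper bound holds for every graph, but we have no explicit rate of convergence from below when the supremum is not attained.

\item We do not know whether \eqref{eq:triangle} is tight. Nor do we know whether the infimum over $w$ of the RHS of \eqref{eq:weighted} equals $\Cmax(G,\varepsilon)$ for every graph.
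\end{enumerate}

\appendices
\section{Proof of Theorem~\ref{thm:strong}}
Let $D$ be an event in a product of $n$ finite probability spaces whose points all have positive probability. A $j$-fiber is obtained by fixing every coordinate except the $j$-th. The influence of $j$ on $D$ is the probability that the $j$-fiber through a random point meets both $D$ and its complement.

Bourgain, Kahn, Kalai, Katznelson, and Linial \cite[Theorem~1]{BKKKL} proved that some coordinate has influence at least
\begin{equation}
\label{eq:bkkkl}
c_1\Pr(D)\bigl(1-\Pr(D)\bigr)\frac{\log n}{n},
\end{equation}
where $c_1>0$ is an absolute constant. (They state this for identical factors. Distinct factors are covered by realizing each one on the unit interval.) We iterate \eqref{eq:bkkkl} as in the construction of influential coalitions in \cite{KKL,BKKKL}, and then shorten the code at the coalition.

Take $S=\supp(W)$, and let $\omega$ be the smallest positive entry of $W$. Choose $\gamma\in(0,1/2)$ so that
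\begin{equation}
\label{eq:gamma}
R'=R-h(\gamma)-\gamma\log|\X|>\Ceo.
\end{equation}
Put $c=c_1\omega\gamma/2$, $k=\lfloor\gamma n\rfloor$, and $\beta=c_1\omega n^{-1}\log n$. Suppose that for infinitely many $n$ some code with $M\geq e^{nR}$ messages has success probability above $n^{-c}$. Call a message good if it succeeds with probability at least $n^{-c}/2$. There are at least $Mn^{-c}/2$ good messages.

Fix a good message $m$. The outputs that $\bfx_m$ can produce form a product probability space. Let $D_m$ be the event that decoding succeeds. For a set $t$ of positions, let $D_m^t$ consist of the outputs that agree outside $t$ with some member of $D_m$, and let $p(t)$ be its probability.

If $0<p(t)<1$, apply \eqref{eq:bkkkl} to $D_m^t$. The resulting coordinate $j$ has positive influence, so $j\notin t$. The event $D_m^{t\cup\{j\}}$ is the union of the $j$-fibers that meet $D_m^t$. In each such fiber that is not contained in $D_m^t$, it gains conditional probability at least $\omega$. Hence
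\begin{equation}
p(t\cup\{j\})\geq p(t)+\beta p(t)\bigl(1-p(t)\bigr).
\end{equation}
For large $n$, the odds $p/(1-p)$ are therefore multiplied by at least
\begin{equation}
\frac{1+\beta-\beta p(t)}{1-\beta p(t)}\geq1+\beta.
\end{equation}
If $p(t)=1$, we add an arbitrary new coordinate instead.

Start from $t=\emptyset$, where the odds are at least $n^{-c}/2$, and take $k$ steps. Since $(1+\beta)^k=n^{2c+o(1)}$, we obtain a set $t_m$ of $k$ positions with
\begin{equation}
\label{eq:boost}
p(t_m)\geq1-n^{-c+o(1)},
\end{equation}
uniformly over the good messages.

The pair $(t_m,\bfx_m(t_m))$ takes at most $\binom nk|\X|^k\leq e^{n(h(\gamma)+\gamma\log|\X|)}$ values. There is thus a set $L$ of at least $e^{nR'}n^{-c}/2$ good messages that share the same set $t_m=t$ and whose codewords agree on $t$. Consider the shortened code $(\bfx_m(\tc))_{m\in L}$.

Let $m\in L$ and $\bfy\in D_m^t$, and choose $\bfy'\in D_m$ with $\bfy'(\tc)=\bfy(\tc)$. Suppose that $m'\in L$ satisfies $\bfx_{m'}(\tc)\to\bfy(\tc)$. Since also $\bfx_{m'}(t)=\bfx_m(t)\to\bfy'(t)$, we have $\bfx_{m'}\to\bfy'$, and so $m'=m$. The shortened code therefore decodes $m$ from $\bfy(\tc)$.

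By \eqref{eq:boost}, the success probability of the shortened code tends to one. Its blocklength is at most $n$, and its size is at least $e^{nR'+o(n)}$. Proposition~\ref{prop:formula} gives $\Ceo\geq R'$, contradicting \eqref{eq:gamma}.\qed

\begin{thebibliography}{99}

\bibitem{CN}
I.~Csisz\'ar and P.~Narayan, ``Channel capacity for a given decoding metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~1, pp. 35--43, 1995.

\bibitem{ACZ}
R.~Ahlswede, N.~Cai, and Z.~Zhang, ``Erasure, list, and detection zero-error capacities for low noise and a relation to identification,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp. 55--62, 1996.

\bibitem{BLS}
C.~Bunte, A.~Lapidoth, and A.~Samorodnitsky, ``The zero-undetected-error capacity approaches the Sperner capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, pp. 3825--3833, 2014.

\bibitem{Haemers}
W.~Haemers, ``On some problems of Lov\'asz concerning the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, pp. 231--232, 1979.

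\bibitem{Forney}
G.~D. Forney, Jr., ``Exponential error bounds for erasure, list, and decision feedback schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~2, pp. 206--220, 1968.

\bibitem{CFGLS}
A.~R. Calderbank, P.~Frankl, R.~L. Graham, W.-C.~W. Li, and L.~A. Shepp, ``The Sperner capacity of linear and nonlinear codes for the cyclic triangle,'' \emph{J. Algebraic Combin.}, vol.~2, no.~1, pp. 31--48, 1993.

\bibitem{Blokhuis}
A.~Blokhuis, ``On the Sperner capacity of the cyclic triangle,'' \emph{J. Algebraic Combin.}, vol.~2, no.~2, pp. 123--124, 1993.

\bibitem{BLStri}
C.~Bunte, A.~Lapidoth, and A.~Samorodnitsky, ``The zero-undetected-error capacity of the low-noise cyclic triangle channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013, pp. 91--95.

\bibitem{survey}
J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch, and A.~Martinez, ``Information-theoretic foundations of mismatched decoding,'' arXiv:2003.11694, 2020.

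\bibitem{KG}
E.~Asadi Kangarshahi and A.~Guill\'en i F\`abregas, ``A single-letter upper bound to the mismatch capacity,'' arXiv:2004.01785, 2020.

\bibitem{SBmulti}
A.~Somekh-Baruch, ``A single-letter upper bound on the mismatch capacity via multicast transmission,'' arXiv:2007.14322, 2020.

\bibitem{SBgenie}
A.~Somekh-Baruch, ``Upper bounds on the mismatched reliability function and capacity using a genie receiver,'' arXiv:2203.08524, 2022.

\bibitem{PS}
M.~S. Pinsker and A.~Y. Sheverdyaev, ``Transmission capacity with zero error and erasure,'' \emph{Problemy Peredachi Informatsii}, vol.~6, no.~1, pp. 20--24, 1970.

\bibitem{Lapidoth}
A.~Lapidoth, ``Mismatched decoding and the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, pp. 1439--1452, 1996.

\bibitem{SBsup}
A.~Somekh-Baruch, ``On achievable rates and error exponents for channels with mismatched decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~2, pp. 727--740, 2015.

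\bibitem{SMG}
J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Multiuser random coding techniques for mismatched decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, pp. 3950--3970, 2016.

\bibitem{SBgeneral}
A.~Somekh-Baruch, ``A general formula for the mismatch capacity,'' arXiv:1309.7964, 2013.

\bibitem{Chvatal}
V.~Chv\'atal, ``On certain polytopes associated with graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~18, no.~2, pp. 138--154, 1975.

\bibitem{Alon}
N.~Alon, ``On the capacity of digraphs,'' \emph{European J. Combin.}, vol.~19, no.~1, pp. 1--5, 1998.

\bibitem{Korner}
J.~K\"orner, ``Coding of an information source having ambiguous alphabet and the entropy of graphs,'' in \emph{Trans. 6th Prague Conf. Information Theory}, 1973, pp. 411--425.

\bibitem{BKKKL}
J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial, ``The influence of variables in product spaces,'' \emph{Israel J. Math.}, vol.~77, pp. 55--64, 1992.

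\bibitem{KKL}
J.~Kahn, G.~Kalai, and N.~Linial, ``The influence of variables on Boolean functions,'' in \emph{Proc. 29th IEEE Symp. Foundations of Computer Science}, 1988, pp. 68--80.

\end{thebibliography}
\end{document}
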